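\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title{Edge-reinforced branching random walk on a finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
In the edge-reinforced branching random walk, a supercritical Galton--Watson population moves on a graph, and each particle chooses an edge in proportion to the number of times the population has crossed it. Giambartolomei and Sidorova proved that on the triangle the edge frequencies converge, listed five possible limiting regimes, and conjectured that three of them have probability zero. We prove this conjecture; in particular, a single edge of the triangle almost surely does not take over. We also extend the convergence theorem to every finite connected graph, and show that the number of traversals of every edge grows exponentially.}
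\end{quote}

\medskip
{\small {\bf AMS Subject Classification:} 60K35, 60J80, 37A50.}

\section{Introduction}

\subsection{The model and results}

A linearly edge-reinforced random walk leaves a vertex along an edge chosen in proportion to its weight, and adds one to that weight. Giambartolomei and Sidorova~\cite{GS} replaced the single walker by a growing population and studied the resulting process on the triangle. We consider their model on an arbitrary finite connected simple graph $G=(V,E)$ with at least one edge.

Let $Z$ be a non-negative integer-valued random variable with $\mu=\E(Z)>1$ and $\E(Z^2)<\infty$. Denote by $N_n(v)$ the number of particles at the vertex $v$ at time $n$, and by $T_n(e)$ the weight of the edge $e$. The initial values are deterministic, with $N_0\ne0$ and $T_0(e)>0$ for all $e$. We extend any function on the edges that represents a weight to the vertices by summation, so that $T_n(v)=\sum_{u\sim v}T_n(uv)$.

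In step $n+1$, each particle is replaced by an independent number of children distributed as $Z$. Each child at $u$ then independently moves to the neighbour $v$ with probability $P_n(u,v)=T_n(uv)/T_n(u)$. If $B_{n+1}(u,v)$ children move from $u$ to $v$, we set
\[
N_{n+1}(v)=\sum_{u\sim v}B_{n+1}(u,v),\qquad T_{n+1}(uv)=T_n(uv)+B_{n+1}(u,v)+B_{n+1}(v,u).
\]
Let $(\cF_n)$ be the natural filtration and $\cS$ the event that the population survives. In~\cite{GS} it is assumed that $\P(Z=0)=0$, in which case $\P(\cS)=1$. On $\cS$ the edge frequencies and the distribution of the particles are
\[
\Theta_n=T_n/\|T_n\|\qquad\text{and}\qquad\pi_n=N_n/\|N_n\|,
\]
where the $\ell_1$-norms are taken over $E$ and $V$, respectively. Throughout, $\rho=1-\mu^{-1}$.

Our first theorem says that on every graph the frequencies converge and the particles settle into a cycle of period at most two.

\begin{theorem}\label{th_conv}
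Almost surely on $\cS$, the sequence $\Theta_n$ converges to a limit $\Theta$, and there is a random function $H:V\to[-1,1]$ such that
\[
\pi_n(v)-\tfrac12\Theta(v)\big(1+(-1)^nH(v)\big)\to0\qquad\text{for all }v\in V,
\]
and $H(u)=-H(v)$ whenever $\Theta(uv)>0$.
\end{theorem}

We call an edge or a vertex \emph{heavy} if $\Theta$ is positive on it, and \emph{light} otherwise. The function $H$ vanishes on each non-bipartite component of the graph of heavy edges. On the triangle, $|H|$ takes a single value $\ell$ on the heavy vertices, and we recover the five scenarios of~\cite[Theorem 1]{GS}:
\begin{enumerate}
\item no light edge, $\ell=0$ \hfill internal equilibrium
\item one light edge, $\ell=0$ \hfill edge equilibrium
\item one light edge, $\ell>0$ \hfill edge equilibrium two-cycle
\item two light edges, $\ell=0$ \hfill vertex equilibrium
\item two light edges, $\ell>0$ \hfill vertex equilibrium two-cycle
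\end{enumerate}
The names refer to the position of $\Theta$ in the simplex. It is shown in~\cite{GS} that (1) and (3) have positive probability when $\P(Z=0)=0$, and it is conjectured there that the other three scenarios do not occur. We prove this.

\begin{theorem}\label{th_conj}
On the triangle, scenarios \textup{(2)}, \textup{(4)} and \textup{(5)} have probability zero. In particular, almost surely on $\cS$, at least two edges are heavy, and a light edge exists if and only if $\pi_n$ does not converge.
\end{theorem}

Next we ask how often a light edge is used. On the triangle its weight is known to grow faster than any polynomial~\cite[Theorem 3]{GS}.

\begin{theorem}\label{th_growth}
On any $G$, almost surely on $\cS$, we have $\liminf_n T_n(e)^{1/n}>1$ for every edge $e$. If the vertices $u\sim v$ are both heavy, then
\[
\lim_{n\to\infty}T_n(uv)^{1/n}=\mu\sqrt{1-\tfrac14\rho^2\big(H(u)+H(v)\big)^2}.
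\]
\end{theorem}

By Theorem~\ref{th_conj}, this formula covers all edges of the triangle. The light edge in scenario (3) grows at rate $\mu\sqrt{1-\rho^2\ell^2}\in[\sqrt{2\mu-1},\mu)$.

Finally, light edges can only appear if particles of opposite parities are able to meet.

\begin{theorem}\label{th_bip}
If $G$ is bipartite and all initial particles lie on the same side, then almost surely on $\cS$ every edge is heavy.
\end{theorem}

We do not know whether the absence of light vertices, which Theorem~\ref{th_conj} gives for the triangle, holds on all finite graphs.

\subsection{Related work and motivation}

The linearly edge-reinforced walk of one particle goes back to Coppersmith and Diaconis~\cite{CD}; see~\cite{Pem07} for a survey. On a finite graph its edge frequencies converge to a limit with a density, so no edge is light. The proof rests on partial exchangeability. Under strong reinforcement the walk is instead trapped on one edge, and there the triangle was the critical case, see~\cite{Lim,LT}. Finitely many interacting walkers are studied in~\cite{GMR}, and a vertex-reinforced walk indexed by a critical tree in~\cite{Sch}.

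The closest work is~\cite{GS}. Apart from the triangle, we know of results for this model only on stars, where it reduces to a balls and bins model without dominance~\cite{Gia,Sid}; Theorem~\ref{th_bip} is the analogue for bipartite graphs. From~\cite{GS} we take the description of the process as a deterministic map with exponentially small errors, and the idea of separating slow and fast coordinates near the boundary. A version of the functional $\Lambda(\rho)$ below is also used there. Our proofs do not rely on the results of~\cite{GS}.

The family $\Lambda(b)$ is modelled on Kruzhkov's entropies for conservation laws~\cite{Kru}, and the bound on total variation that we draw from it has a counterpart for consensus dynamics~\cite{HT}. The plan of excluding an unstable limit by a lower bound on a conditional probability of escape is due to Pemantle~\cite{Pem90}. His theorem does not apply here, since our steps do not tend to zero and two of the three limits are not hyperbolic. We combine that plan with a coupling and with the standard method of invariant cones.

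\subsection{Heuristics and an overview of the paper}

Let $r_n(v)=2N_n(v)/T_n(v)$. In Section~\ref{s_map} we show that $(\mu^{-n}T_n,r_n)$ follows a deterministic map up to small errors. The weight of an edge is at rest under this map when the values of $r$ at its ends are $b$ and $2\rho-b$ for some $b$. For each $b$ we construct in Section~\ref{s_lyap} a functional $\Lambda(b)$ that decreases along orbits. As a function of $b$ it is convex up to a smooth correction, with corners at the values of $r$. A decreasing sequence of convex functions can only drop by a finite total amount at its corners. This bounds the total variation of the weights and leads to Theorem~\ref{th_conv} in Section~\ref{s_conv}. Theorems~\ref{th_growth} and~\ref{th_bip} follow in Section~\ref{s_growth}.

For Theorem~\ref{th_conj}, the difficulty is that scenarios (2) and (4) would be approached at a polynomial speed, while the noise that has to prevent them is exponentially small. We therefore compare two orbits. In Section~\ref{s_pairs} we show that a scenario of positive probability contains two orbits that separate at a late time by much more than all their later noise. In Sections~\ref{s_edge} and~\ref{s_vertex} we show that such a separation persists, which is incompatible with both orbits following the scenario.

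Unless a probability is being estimated, we argue pathwise, almost surely on $\cS$. A sequence is \emph{exponentially small} if it is $O(\lambda^n)$ for some $\lambda<1$. We write $\cE_n$ for an exponentially small sequence and $\cA_n$ for an absolutely summable one. These, like the positive constants $c$ and $C$, may change from line to line.

\section{The deterministic map and the noise}\label{s_map}

In this section we identify the map and bound the errors.

A \emph{state} is a pair $(\theta,r)\in(0,\infty)^E\times[0,2]^V$. For a state we write
\[
y(v)=r(v)-\rho,\qquad s(uv)=\frac{y(u)+y(v)}2,\qquad \sigma(v)=\sum_{u\sim v}\frac{\theta(uv)}{\theta(v)}\,s(uv).
\]
Both $1+s$ and $1+\sigma$ lie in $[1-\rho,3]$. Define $\Phi(\theta,r)=(\hat\theta,\hat r)$ by
\begin{equation}\label{phi}
\hat\theta(uv)=\theta(uv)\big(1+s(uv)\big),\qquad \hat\theta(v)\hat r(v)=\sum_{u\sim v}\theta(uv)r(u).
\end{equation}
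A hat will always denote the value of a quantity after applying $\Phi$. It follows from~\eqref{phi} that
\begin{equation}\label{yhat}
\hat\theta(v)=\theta(v)\big(1+\sigma(v)\big),\qquad \hat y(v)=\frac{-y(v)+(2-\rho)\sigma(v)}{1+\sigma(v)}.
\end{equation}

Put $\theta_n=\mu^{-n}T_n$ and $r_n(v)=2N_n(v)/T_n(v)$. For $n\ge1$ we have $N_n(v)\le T_n(v)$, so $(\theta_n,r_n)$ is a state. Let
\[
\Delta_{n+1}(u,v)=B_{n+1}(u,v)-\mu N_n(u)P_n(u,v).
\]
The definition of the process gives
\begin{equation}\label{pert}
\begin{aligned}
\theta_{n+1}(uv)&=\hat\theta_n(uv)+\mu^{-n-1}\big(\Delta_{n+1}(u,v)+\Delta_{n+1}(v,u)\big),\\
\theta_{n+1}(v)r_{n+1}(v)&=\hat\theta_n(v)\hat r_n(v)+2\mu^{-n-1}\sum_{u\sim v}\Delta_{n+1}(u,v).
\end{aligned}
\end{equation}
Given $\cF_n$, the variable $B_{n+1}(u,v)$ is a sum of $N_n(u)$ independent terms, each with mean $\mu P_n(u,v)$ and second moment at most $\E(Z^2)P_n(u,v)$. Hence $\Delta_{n+1}(u,v)$ is centred and, for $n\ge1$,
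\begin{equation}\label{var}
\E\big[\Delta_{n+1}(u,v)^2\,\big|\,\cF_n\big]\le\E(Z^2)N_n(u)P_n(u,v)\le \E(Z^2)T_n(uv).
\end{equation}
Denote
\[
\zeta_n=\max_{u\sim v}\frac{|\Delta_{n+1}(u,v)|}{\sqrt{T_n(uv)}},\qquad \tau_n=\min_{e\in E}T_n(e),\qquad \eta_n=\frac{\zeta_n}{\sqrt{\tau_n}}.
\]
Then $\E[\zeta_n^2\,|\,\cF_n]$ is bounded by a deterministic constant. Since $\theta_{n+1}$ and $\hat\theta_n$ are both at least $\theta_n/\mu$, equation~\eqref{pert} gives, again with a deterministic $C$,
\begin{equation}\label{rel}
\Big|\log\frac{\theta_{n+1}(e)}{\hat\theta_n(e)}\Big|\le \frac{C\zeta_n}{\sqrt{T_n(e)}}\le C\eta_n,\qquad
|r_{n+1}(v)-\hat r_n(v)|\le\frac{C\zeta_n}{\sqrt{T_n(v)}}\le C\eta_n.
\end{equation}

\begin{lemma}\label{l_noise}
Almost surely on $\cS$ the following hold.

\textup{(a)} There is $W\in(0,\infty)$ such that $\sum_v\theta_n(v)r_n(v)\to2W$ and $\sum_e\theta_n(e)\to W/\rho$.

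\textup{(b)} Eventually $\zeta_n\le n$, and the error terms in~\eqref{pert} are exponentially small.

\textup{(c)} $\Delta_{n+1}(u,v)=o(T_n(uv))$ for all $u\sim v$.
\end{lemma}

\begin{proof}
As $\E(Z^2)<\infty$, the martingale $\mu^{-n}\|N_n\|$ converges to a finite limit $W$ that is positive almost surely on $\cS$, see~\cite[Chapter I]{AN}. Together with $\|T_{n+1}\|=\|T_n\|+\|N_{n+1}\|$ this gives (a). Part (b) follows from Chebyshev's inequality, the Borel--Cantelli lemma and (a).

For (c), the number of crossings from $u$ to $v$ up to time $n$ is $A_n+M_n\le T_n(uv)$, where $A_n=\sum_{k<n}\mu N_k(u)P_k(u,v)$ and $M_n=\sum_{k<n}\Delta_{k+1}(u,v)$. By~\eqref{var}, $\langle M\rangle_n\le CA_n$. A square-integrable martingale converges on $\{\langle M\rangle_\infty<\infty\}$ and is $o(\langle M\rangle_n)$ otherwise~\cite[\S\S12.13--12.14]{Wil}. If $A_\infty<\infty$, this gives $\Delta_{n+1}(u,v)\to0$. If $A_\infty=\infty$, it gives $M_n=o(A_n)$. In that case $A_{n+1}\le A_n+\mu T_n(uv)=O(T_n(uv))$, and so $M_{n+1}-M_n=o(T_n(uv))$.
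\end{proof}

\section{Distance from the two-cycles}\label{s_lyap}

Here we construct the Lyapunov functionals and deduce a first bound on the total variation of the weights.

For $b\in(0,2\rho)$ let $b^*=2\rho-b$. For a state $(\theta,r)$ define
\[
p(v)=1-\frac{r(v)}b,\qquad q(v)=\frac{r(v)}{b^*}-1,\qquad \Lambda(b)=\sum_{v\in V}\theta(v)\big(p(v)_++q(v)_+\big),
\]
and let $D(b)=\Lambda(b)-\hat\Lambda(b)$. Each of $p(v)_+$ and $q(v)_+$ is non-decreasing in $b$.

\begin{lemma}\label{l_diss}
For every state and every $b\in(0,2\rho)$ we have $D(b)\ge0$. Moreover:

\textup{(a)} if $u\sim v$ and $p(u)q(v)<0$, then $D(b)\ge\theta(uv)\min\{(1-\rho)|p(u)|,\frac{b^*}2|q(v)|\}$;

\textup{(b)} if $b=\hat r(v)$, then $D(b)\ge\frac{1-\rho}2\sum_{u\sim v}\theta(uv)|s(uv)|$.
\end{lemma}

\begin{proof}
For an ordered pair $(u,v)$ of neighbours, abbreviate $p=p(u)$, $q=q(v)$ and $s=s(uv)=\frac12(b^*q-bp)$. Put
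\[
p^\circ=p+s=\Big(1-\frac b2\Big)p+\frac{b^*}2q,\qquad q^\circ=q-s=\frac b2p+\Big(1-\frac{b^*}2\Big)q.
\]
All four coefficients are positive, so $|p^\circ|+|q^\circ|\le|p|+|q|$. By~\eqref{phi},
\[
\hat\theta(v)\hat p(v)=\sum_{u\sim v}\theta(uv)p^\circ,\qquad \hat\theta(u)\hat q(u)=\sum_{v\sim u}\theta(uv)q^\circ.
\]
Using $2t_+=|t|+t$ and $p^\circ+q^\circ=p+q$, we obtain
\begin{equation}\label{diss}
2D(b)=\sum_{(u,v)}\theta(uv)\big(|p|+|q|\big)-\sum_v\Big|\sum_{u\sim v}\theta(uv)p^\circ\Big|-\sum_u\Big|\sum_{v\sim u}\theta(uv)q^\circ\Big|.
\end{equation}
By the triangle inequality, each pair contributes at least $\theta(uv)(|p|+|q|-|p^\circ|-|q^\circ|)\ge0$. If $pq<0$, cancellation in $p^\circ$ gains a further $2\theta(uv)\min\{(1-\frac b2)|p|,\frac{b^*}2|q|\}$, which proves (a).

If $b=\hat r(v)$, the term with index $v$ in the second sum of~\eqref{diss} vanishes. Each pair $(u,v)$ then contributes at least $\theta(uv)$ times
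\[
|p|+|q|-|q^\circ|\ge\Big(1-\frac b2\Big)|p|+\frac{b^*}2|q|\ge(1-\rho)|s|.\qedhere
\]
\end{proof}

Write $\Lambda_n,\hat\Lambda_n,D_n$ for the values of these functionals at $(\theta_n,r_n)$. By Lemma~\ref{l_noise}(b) there is one exponentially small sequence $\cE_n$ such that
\begin{equation}\label{lamerr}
|\Lambda_{n+1}(b)-\hat\Lambda_n(b)|\le\frac{\cE_n}{\min\{b,b^*\}}\qquad\text{for all }b\in(0,2\rho).
\end{equation}
Consequently, for each $b$, the limit $\Lambda_\infty(b)=\lim_n\Lambda_n(b)$ exists and $\sum_nD_n(b)<\infty$.

\begin{prop}\label{p_tv}
For every compact $J\subset(0,2\rho)$ and all $u\sim v$,
\[
\sum_n\1_{\{\hat r_n(v)\in J\}}\,\theta_n(v)\,\theta_n(uv)\,|s_n(uv)|<\infty.
\]
\end{prop}

\begin{proof}
Choose $[a_1,a_2]\subset(0,2\rho)$ containing $J$ in its interior. Let $g_1\ge g_2\ge\dots\ge0$ be convex functions on $[a_1,a_2]$ with a common Lipschitz constant $L$. Integration by parts gives
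\begin{align*}
\int_{(a_1,a_2)}(g_k-g_{k+1})\,dg_{k+1}'&\le\int_{(a_1,a_2)}(g_k-g_{k+1})\,d(g_k'+g_{k+1}')\\
&\le2L\sum_{i=1}^2(g_k-g_{k+1})(a_i)+\int_{a_1}^{a_2}\big((g_{k+1}')^2-(g_k')^2\big).
\end{align*}
The right-hand side telescopes, so the left-hand side is summable in $k$.

The weights $\theta_n$ are bounded. Hence, for a large $C$, the functions
\[
g_{2n}(b)=\Lambda_n(b)+Cb^2+C\sum_{k\ge n}\cE_k,\qquad g_{2n+1}(b)=\hat\Lambda_n(b)+Cb^2+C\sum_{k\ge n}\cE_k
\]
are convex and uniformly Lipschitz on $[a_1,a_2]$. They decrease with the index by Lemma~\ref{l_diss} and~\eqref{lamerr}. If $\hat r_n(v)\in J$, then $g_{2n+1}'$ jumps at $\hat r_n(v)$ by at least $\hat\theta_n(v)/\hat r_n(v)\ge\frac{1-\rho}2\theta_n(v)$. Therefore
\[
\sum_n\1_{\{\hat r_n(v)\in J\}}\,\theta_n(v)\,D_n(\hat r_n(v))<\infty,
\]
and Lemma~\ref{l_diss}(b) completes the proof.
\end{proof}

\section{Convergence}\label{s_conv}

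To prove Theorem~\ref{th_conv} we must also treat the times when $\hat r_n(v)$ is close to $0$ or $2\rho$, which Proposition~\ref{p_tv} omits.

\begin{prop}\label{p_heavy}
For every edge $e$ and every $\delta>0$, we have $\sum_n\1_{\{\theta_n(e)\ge\delta\}}|s_n(e)|<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\delta'=(1-\rho)\delta$. We claim that there is $b_0\in(0,\rho/2]$ such that, for large $n$, no vertex satisfies both $\hat\theta_n(v)\ge\delta'$ and $n^{-3}\le\hat r_n(v)\le b_0$.

The function $\Lambda_\infty$ is non-decreasing, so we can choose $b_0$ with $\Lambda_\infty(2b_0)<\Lambda_\infty(0+)+\delta'/2$. By~\eqref{lamerr},
\[
\hat\Lambda_n(n^{-3})\ge\Lambda_\infty(n^{-3})-n^3\sum_{k\ge n}\cE_k\ge\Lambda_\infty(0+)-o(1).
\]
Thus $\hat\Lambda_n(2b_0)-\hat\Lambda_n(n^{-3})<\delta'/2$ eventually. All terms of this difference are non-negative, and a vertex as in the claim would contribute at least $\delta'/2$.

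\emph{Step 2.} We record two summable sequences. For large $n$, by~\eqref{lamerr} and monotonicity in $b$,
\[
D_n(n^{-2})\le\Lambda_n(n^{-2})-\Lambda_{n+1}\big((n+1)^{-2}\big)+n^2\cE_n,
\]
so $D_n(n^{-2})$ is summable. Next, let $\Omega=\sum_v\theta(v)(r(v)-2\rho)_+$. As $2s(uv)\ge r(u)-2\rho$, we have
\[
\hat\theta(v)\big(\hat r(v)-2\rho\big)=\sum_{u\sim v}\theta(uv)\big(r(u)-2\rho-2\rho s(uv)\big)\le(1-\rho)\sum_{u\sim v}\theta(uv)\big(r(u)-2\rho\big).
\]
Hence $\hat\Omega\le(1-\rho)\Omega$, and $\Omega_n$ is exponentially small.

\emph{Step 3.} Consider large $n$ with $\theta_n(e)\ge\delta$. Then $\hat\theta_n\ge\delta'$ at both ends of $e$, and by Step 1 one of three cases occurs.

(i) At one end of $e$, $\hat r_n\in[b_0,2\rho-b_0]$. These times give a finite sum by Proposition~\ref{p_tv}.

(ii) We have $e=uv$ with $\hat r_n(v)<n^{-3}$. Then $r_n(u)\le Cn^{-3}$ by~\eqref{phi}. Take $b=n^{-2}$, so that $p(u)\in[\frac12,1]$. If $q(v)<0$, then $|q(v)|\le1$ and Lemma~\ref{l_diss}(a) gives $|q(v)|\le CD_n(b)$. If $q(v)\ge0$, then $b^*q(v)=r_n(v)-2\rho+b\le\Omega_n/\delta+b$. In both cases
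\[
|s_n(e)|=\tfrac12|b^*q(v)-bp(u)|\le C\big(D_n(n^{-2})+\Omega_n+n^{-2}\big),
\]
which is summable by Step 2.

(iii) At both ends, $\hat r_n>2\rho-b_0\ge\frac32\rho$. Then $r_{n+1}\ge\frac54\rho$ at both ends, and $\theta_{n+1}(e)\ge\delta'/2$. Lemma~\ref{l_diss}(a) with $b=\rho$ gives $D_{n+1}(\rho)\ge c$. This happens only finitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_conv}]
For every $\delta>0$, by~\eqref{phi} and~\eqref{pert},
\[
\max\{\theta_{n+1}(e),\delta\}\ge\max\{\theta_n(e),\delta\}-C\1_{\{\theta_n(e)\ge\delta\}}|s_n(e)|-\cE_n.
\]
The sequence $\max\{\theta_n(e),\delta\}$ is bounded, so it converges by Proposition~\ref{p_heavy}. As $\delta$ is arbitrary, $\theta_n(e)$ converges. By Lemma~\ref{l_noise}(a), so does $\Theta_n$. Proposition~\ref{p_heavy} also shows that $s_n(e)\to0$ for heavy $e$.

Let $v$ be heavy. Then $\sigma_n(v)\to0$, and~\eqref{yhat} gives
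\begin{equation}\label{alt}
|y_{n+1}(v)+y_n(v)|\le C|\sigma_n(v)|+\cE_n\to0.
\end{equation}
Put $h_n=(-1)^ny_n(v)$. Since $y_n\ge-\rho$, we get $\limsup|h_n|\le\rho$. Moreover $\hat r_n(v)=\rho-y_n(v)+o(1)$, so Proposition~\ref{p_tv} and~\eqref{alt} show that
\[
\sum_n\1_{\{|h_n|\le\rho-\delta\}}|h_{n+1}-h_n|<\infty\qquad\text{for every }\delta>0.
\]
As $h_{n+1}-h_n\to0$, the sequence $h_n$ crosses each closed subinterval of $(-\rho,\rho)$ only finitely often. It therefore converges, and we denote its limit by $\rho H(v)$. Thus
\begin{equation}\label{ylim}
r_n(v)=\rho\big(1+(-1)^nH(v)\big)+o(1)\qquad\text{for heavy }v.
\end{equation}
For light $v$ put $H(v)=0$. On a heavy edge, $s_n(uv)\to0$ means that $H(u)=-H(v)$. Finally, Lemma~\ref{l_noise}(a) gives $\pi_n(v)=\Theta(v)r_n(v)/(2\rho)+o(1)$ for all $v$.
\end{proof}

For later use we note a consequence of Proposition~\ref{p_tv}:
\begin{equation}\label{tv}
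\text{if $v$ is heavy and $H(v)=0$, then }\sum_n\theta_n(uv)|s_n(uv)|<\infty\text{ for all }u\sim v.
\end{equation}

\section{Growth of the weights}\label{s_growth}

We now show that all weights grow exponentially, which makes the relative errors in~\eqref{rel} exponentially small.

\begin{proof}[Proof of Theorem~\ref{th_growth}]
By Lemma~\ref{l_noise}(c),
\begin{equation}\label{ratio}
\frac{T_{n+1}(uv)}{T_n(uv)}=\mu\big(1+s_n(uv)\big)+o(1)=1+\frac\mu2\big(r_n(u)+r_n(v)\big)+o(1).
\end{equation}
Together with~\eqref{ylim}, this gives the formula for the rate.

Call $v$ \emph{active} if $\liminf\frac1n\sum_{k\le n}r_k(v)>0$. Heavy vertices are active by~\eqref{ylim}. If $u$ is active and $v\sim u$, then $T_n(uv)$ grows exponentially by~\eqref{ratio}, and hence so does $T_n(v)$. On the other hand,
\[
T_{n+1}(v)=T_n(v)+\mu N_n(v)+N_{n+1}(v)+o(T_n(v))\le T_n(v)\big(1+Cr_n(v)+Cr_{n+1}(v)+o(1)\big),
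\]
so $v$ is active too. By connectedness all vertices are active, and all edges grow exponentially.
\end{proof}

In particular, $\eta_n$ is exponentially small. On the triangle every edge has a heavy end, so~\eqref{ylim} and~\eqref{ratio} give $\liminf T_{n+2}(e)/T_n(e)\ge1+\mu\rho=\mu$. With $\nu=(1+\mu)/2$ we thus have
\begin{equation}\label{twostep}
T_{n+2}(e)\ge\nu\,T_n(e)\qquad\text{for all edges $e$ of the triangle and all large }n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th_bip}]
At time $n$ all particles lie on one side $V_n$ of the graph. Put $Y_n(u)=\rho T_n(u)-N_n(u)$ for $u\in V_n$. For $v\in V_{n+1}$ we have $T_{n+1}(v)=T_n(v)+N_{n+1}(v)$, and so
\[
Y_{n+1}(v)=\sum_{u\sim v}Y_n(u)P_n(u,v)-\mu^{-1}\sum_{u\sim v}\Delta_{n+1}(u,v).
\]
The linear part of this recursion increases neither $\sum_u|Y_n(u)|$ nor $\max_u|Y_n(u)|/T_n(u)$. The error added in step $k+1$ has size $O(k\mu^{k/2})$ in the first norm and $O(\eta_k)$ in the second. Use the first norm for $Y_0$ and for $k\le\delta n$, and the second for $k>\delta n$. For small $\delta$, Theorem~\ref{th_growth} shows that $\max_u|Y_n(u)|/T_n(u)$ is exponentially small. Now $s_n(uv)=-Y_n(u)/T_n(u)$ for $u\in V_n$. By~\eqref{phi} and~\eqref{rel}, $\log\theta_n(uv)$ has a finite limit.
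\end{proof}

\section{Pairs of orbits}\label{s_pairs}

From now on $G$ is the triangle with vertices $1,2,3$. This section contains the tools common to the three scenarios. An \emph{orbit} is a realisation of the process. When two orbits or states are compared, a bar refers to the second, and $[Q]=\bar Q-Q$ denotes the difference in a quantity $Q$. To \emph{redirect $j$ particles from $u$ to $v$} in a step is to increase $B(u,v)$ by $j$ at the expense of the other edge at $u$.

\begin{lemma}\label{l_twin}
Let $\cB\subset\cS$ have positive probability. Suppose there are vertices $u,v$ and a constant $K$ such that, on $\cB$,
\begin{equation}\label{kick}
r_m(u)\ge K^{-1},\qquad P_m(u,v)\le\tfrac12,\qquad T_m(uv)\le K\tau_m
\end{equation}
for all large even $m$. Let $\cB_m\subset\cB$ be events with $\1_{\cB_m}\to\1_\cB$ almost surely, and let $L>0$. Then for all large even $m$ there are two orbits in $\cB_m$ that agree up to time $m$, whose $(m+1)$-st steps differ only by redirecting $j\ge1$ particles from $u$ to $v$, and such that
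\begin{equation}\label{sep}
L\sum_{n>m}(\eta_n+\bar\eta_n)\le\frac j{\tau_m}\le\frac1m.
\end{equation}
\end{lemma}

\begin{proof}
By shrinking $\cB_m$ we may assume that on it $\zeta_m\le m$, that~\eqref{twostep} holds for all $n\ge m$, and that the $\cF_m$-measurable event $E_m=\{\text{\eqref{kick} holds and }\tau_m\ge m^5\}$ occurs.

Couple two copies of the process as follows. They share the first $m$ steps, the branching in step $m+1$, and the moves in step $m+1$ from vertices other than $u$. Everything else is sampled independently. Let $j=[B_{m+1}(u,v)]$ and
\[
\Upsilon=\sum_{n>m}\nu^{-\frac12\lfloor(n-m)/2\rfloor}(\zeta_n+\bar\zeta_n).
\]
By Markov's inequality there is a constant $C_1$ such that $\Upsilon\le C_1$ with probability at least $\frac12$, given the first $m+1$ steps of both copies.

Work on $E_m$ with $m$ large. By the law of large numbers, with conditional probability at least $\frac12$ the particles at $u$ have at least $N_m(u)$ children. In that case $j$ is the difference of two independent binomial variables with the same law and with variance at least $\frac12N_m(u)P_m(u,v)\ge\tau_m/(4K)$. The Berry--Esseen theorem now gives $c>0$, independent of $m$, such that
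\[
\P\big(j\ge LC_1\sqrt{\tau_m},\ \Upsilon\le C_1\,\big|\,\cF_m\big)\ge c\qquad\text{on }E_m.
\]

By L\'evy's zero-one law, $\P(\cB_m\,|\,\cF_m)\to\1_\cB$ in $L^1$. Hence, for large even $m$, the event $\{\P(\cB_m\,|\,\cF_m)>1-c/4\}$ has positive probability, and it is almost surely contained in $E_m$. So with positive probability both copies lie in $\cB_m$, $j\ge LC_1\sqrt{\tau_m}$ and $\Upsilon\le C_1$. Then $\sum_{n>m}(\eta_n+\bar\eta_n)\le\Upsilon/\sqrt{\tau_m}$ and $j\le2m\sqrt{K\tau_m}$, which gives~\eqref{sep}.
\end{proof}

The map $\Phi$ commutes with scalar multiplication of $\theta$, so it acts on the five-dimensional space of states modulo scaling. Near the limits in scenarios (2) and (4) we will find coordinates
\[
U\in\R^i,\qquad X\in\R^{2-i},\qquad\e\in\R\setminus\{0\},\qquad f\in\R^2,\qquad\text{where }i\in\{1,2\},
\]
in which $\Phi$ reverses the sign of $\e$ and takes the form
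\begin{equation}\label{nf}
\begin{aligned}
\hat U&=U+\e^2F(U)+R,&\hat X&=X+R,\\
\log|\hat\e|&=\log|\e|-\e^2F_0(U)+R,\qquad&\hat f&=Af+\e^2F_1(U)+R.
\end{aligned}
\end{equation}
This is required for small $\e$ and $f$, for $U$ near a point $U^*$, and for $X$ near a compact interval $I$ (if $i=2$, there is no $X$). Here $A=\mathrm{diag}(1-\rho,-\rho/2)$ and the functions $F,F_0,F_1$ are analytic. The symbol $R$ stands for any sum of the monomials $\e^3$, $\e f_k$, $f_kf_l$ with coefficients analytic in $(U,X,\e,f)$, including at $\e=0$. We will also have
\begin{equation}\label{saddle}
F(U^*)=0,\qquad F'(U^*)\text{ is diagonal with positive diagonal entries},\qquad F_0(U^*)>0.
\end{equation}
Put $Y=(\log|\e|,X)$, and use $\ell_1$-norms.

\begin{prop}\label{p_saddle}
Assume~\eqref{nf} and~\eqref{saddle}. Let $\cB\subset\cS$ be an event on which, for some deterministic $C_0$, the following hold.
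\begin{itemize}
\item[(H1)] $U_n\to U^*$, $\e_n\to0$, $f_n=o(\e_n)$, and eventually $X_n\in I$.
\item[(H2)] Eventually, $\e_{n+1}$ has the sign of $\hat\e_n$ and $|(U,Y,f)_{n+1}-(\hat U,\hat Y,\hat f)_n|\le C_0\eta_n$.
\item[(H3)] For some fixed $u,v,K$ and all large $m$, condition~\eqref{kick} holds, and redirecting $j\le\tau_m/m$ particles from $u$ to $v$ in step $m+1$ preserves the sign of $\e_{m+1}$, moves $U_{m+1}$ by at least $j/(C_0\tau_m)$, and moves $(Y,f)_{m+1}$ by at most $C_0j/\tau_m$.
\end{itemize}
Then $\P(\cB)=0$.
\end{prop}

\begin{proof}
We choose a small $c>0$ and then a much smaller $\delta>0$. Let $\cU$ be the set where $|U-U^*|\le\delta$, $|\e|\le\delta$, $|f|\le\delta|\e|$ and $X\in I$. For two states put
\[
\cK=|[U]|-c\,|[Y]|-c^2|[f]|.
\]
We claim that if both states lie in $\cU$, have the same sign of $\e$, and satisfy $\cK\ge0$, then $\hat\cK\ge\cK$.

Indeed, $|[Y]|\le|[U]|/c\le2\delta/c\le1$. So on the segment joining the states in the coordinates $(U,Y,f)$, the value of $|\e|$ varies by a bounded factor and $f=O(\delta\e)$. On this segment $F=O(\delta)$, the derivatives of $R$ in $U$ and $Y$ are $O(\delta\e^2)$, and those in $f$ are $O(\delta)$. Let $\gamma$ be the average of $\e^2$ over the segment. Integrating the derivative of~\eqref{nf} and using~\eqref{saddle}, we get
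\begin{align*}
|[\hat U]|&\ge(1+a\gamma)|[U]|-C\delta\big(\gamma|[Y]|+|[f]|\big),\\
|[\hat Y]|&\le|[Y]|+C\gamma|[U]|+C\delta\big(\gamma|[Y]|+|[f]|\big),\\
|[\hat f]|&\le(\|A\|+C\delta)|[f]|+C\gamma\big(|[U]|+|[Y]|\big),
\end{align*}
with $a,C>0$ independent of $c$ and $\delta$. Since $|[Y]|\le|[U]|/c$,
\[
\hat\cK-\cK\ge\gamma|[U]|\big(a-Cc-C\delta/c\big)+|[f]|\big(c^2(1-\|A\|)-C\delta\big)\ge0,
\]
as claimed.

Suppose that $\P(\cB)>0$. Let $\cB_m$ be the part of $\cB$ on which, from time $m$ on, the orbit stays in $\cU$ and the statements in (H2) and (H3) hold. Take the two orbits given by Lemma~\ref{l_twin} with $L=4C_0^2$. By (H3), $\cK_{m+1}\ge j/(2C_0\tau_m)$ if $c$ is small. The signs of $\e_n$ and $\bar\e_n$ agree for all $n>m$. As long as $\cK_n\ge0$, the claim and (H2) give $\cK_{n+1}\ge\cK_n-C_0(\eta_n+\bar\eta_n)$. By~\eqref{sep} and induction, $\cK_n\ge j/(4C_0\tau_m)$ for all $n>m$. This contradicts $\cK_n\le|[U_n]|\to0$.
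\end{proof}

To verify (H1) we use two facts about sequences.

\begin{lemma}\label{l_slave}
Let $\lambda\in(0,1)$, and let $p_n,q_n,c_n\ge0$ satisfy
\[
p_{n+1}\le\lambda p_n+o(q_n)+c_n,\qquad q_{n+1}\ge(1-o(1))q_n-o(p_n)-c_n.
\]
Then $p_n\le o(q_n)+\tilde c_n$, where $\tilde c_n$ is summable if $c_n$ is, and exponentially small if $c_n$ is.
\end{lemma}

\begin{proof}
Fix $\lambda<\lambda_1<\lambda_2<1$. For each $\delta\in(0,1)$, eventually $p_{n+1}-\delta q_{n+1}\le\lambda_1(p_n-\delta q_n)+2c_n$. Hence eventually $p_n-\delta q_n\le\tilde c_n:=\lambda_2^n+2\sum_{k<n}\lambda_1^{n-1-k}c_k$.
\end{proof}

\begin{lemma}\label{l_ratio}
Let $p_n>0$ and $q_n\ge0$ tend to zero. Suppose that, for some $a,b>0$,
\[
\log\frac{p_{n+1}}{p_n}=-(a+o(1))q_n+\cA_n,\qquad q_{n+1}=q_n\big(1-(b+o(1))p_n+\cA_n\big)+\cE_n.
\]
Then $p_n/q_n\to a/b$.
\end{lemma}

\begin{proof}
Multiplying $p_n$ and $q_n$ by tails of convergent products removes the terms $\cA_n$. Summing the increments from $n$ to infinity then gives $p_n=(a+o(1))S_n$ and $q_n=(b+o(1))S_n+\cE_n$, where $S_n=\sum_{k\ge n}p_kq_k$. Since $p_{n+1}/p_n\to1$, we have $\cE_n=o(p_n)$.
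\end{proof}

\section{Orbits near an edge of the simplex}\label{s_edge}

In this section we exclude scenario (2). By symmetry we may assume that the light edge is $12$. Let $M=\sum_e\theta(e)$, and use the variables
\[
z=\frac{\theta(12)}M,\qquad x=\frac{\theta(13)}{\theta(3)},\qquad d=\frac{\theta(1)y(1)+\theta(2)y(2)-\theta(3)y(3)}{2M},\qquad f=(\sigma,g),
\]
where $\sigma=\sigma(3)$ and $g=s(13)-s(23)$. Writing $\beta=s(12)$ and expressing $y$ through $s$, we find
\begin{equation}\label{beta}
\beta=d+(1-z)\big(\sigma+(1-2x)g\big).
\end{equation}
We have $\hat M=M(1+\tilde s)$ with $\tilde s=z\beta+(1-z)\sigma$. Also $\theta(1)\sigma(1)+\theta(2)\sigma(2)-\theta(3)\sigma(3)=2\theta(12)\beta$. Hence~\eqref{phi} and~\eqref{yhat} give
\begin{equation}\label{edge}
\hat z=z\,\frac{1+\beta}{1+\tilde s},\qquad\hat d=\frac{-d+(2-\rho)z\beta}{1+\tilde s},\qquad\hat x=x+\frac{x(1-x)g}{1+\sigma}.
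\end{equation}
The vector $\hat f$ is analytic in $(z,x,d,f)$ near $z=d=f=0$, for $x\in(0,1)$. It vanishes when $f=0$ and $zd=0$, since then $\sigma(v)=0$ for all $v$. At $z=d=0$, linearising~\eqref{yhat} gives $\hat s(i3)=-\frac\rho2s(i3)+(1-\frac\rho2)\sigma$ for $i=1,2$. Therefore
\begin{equation}\label{edgef}
\hat f=Af+O\big(z|d|+|f|(z+|d|+|f|)\big),
\end{equation}
where the remainder is an analytic combination of $zd$, $zf_k$, $df_k$ and $f_kf_l$.

\begin{prop}\label{p_2}
Scenario \textup{(2)} has probability zero.
\end{prop}

\begin{proof}
It suffices to consider the event $\cB$ that scenario (2) occurs, that the edge $12$ is light, and that $\lim x_n$ lies in the interior of a given compact interval $I\subset(0,1)$. On $\cB$ we have $z_n,d_n,f_n\to0$. By~\eqref{rel}, the orbit satisfies the recursions for $\log z$, $d$, $x$ and $f$ up to errors $\cE_n$.

\emph{Step 1: the approach to the limit.} By~\eqref{tv}, the sequences $f_n$ and $z_n\beta_n$ are absolutely summable. Hence so are $\tilde s_n$ and $d_n+d_{n+1}$. Lemma~\ref{l_slave}, applied to $|f_n|$ and $|d_n|$, gives $f_n=o(d_n)+\cE_n$. Now~\eqref{beta} and~\eqref{edge} yield
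\begin{align*}
\log\frac{z_{n+1}e^{d_{n+1}/2}}{z_ne^{d_n/2}}&=-\big(\tfrac12+o(1)\big)d_n^2+\cA_n,\\
d_{n+1}^2&=d_n^2\big(1-(2(2-\rho)+o(1))z_n+\cA_n\big)+\cE_n.
\end{align*}
By Lemma~\ref{l_ratio}, $z_n/d_n^2\to1/(4(2-\rho))$. As $z_{n+1}/z_n\to1$, it follows that $\cE_n=o(d_n)$, and so $f_n=o(d_n)$.

\emph{Step 2: the normal form.} Substitute $z=e^wd^2$, and read $R$ with $d$ in place of $\e$. Then~\eqref{beta}--\eqref{edgef} become $\hat d=-d+R$, $\hat f=Af+R$, $\hat x=x+x(1-x)g+R$ and
\begin{align*}
\log|\hat d|&=\log|d|-\sigma-(2-\rho)e^wd^2+R,\\
\hat w&=w+d+2\sigma+(1-2x)g+d^2\big(2(2-\rho)e^w-\tfrac12\big)+R.
\end{align*}
The linear terms are removed by the change of coordinates
\[
U=w+\frac d2+\frac{2\sigma}\rho+\frac{2(1-2x)g}{2+\rho},\qquad X=x+\frac{2x(1-x)g}{2+\rho},\qquad\e=de^{-\sigma/\rho},
\]
which is analytic, locally invertible, and preserves the class $R$. We obtain~\eqref{nf} with
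\[
F(U)=2(2-\rho)e^U-\tfrac12,\qquad F_0(U)=(2-\rho)e^U,\qquad F_1=0.
\]
Condition~\eqref{saddle} holds at $U^*=-\log(4(2-\rho))$, and Step 1 gives (H1).

\emph{Step 3: the noise.} For large $n$ we have $\tau_n=T_n(12)\asymp\e_n^2\|T_n\|$, while the other two weights are of order $\|T_n\|$. The implied constants are deterministic. By~\eqref{rel}, the noise moves $\log z$ by $O(\eta_n)$, and it moves $x$, $f$ and $d$ by $O(\zeta_n\|T_n\|^{-1/2})=O(\eta_n|\e_n|)$. This gives (H2).

Condition~\eqref{kick} holds for $(u,v)=(1,2)$, since $r_m(1)\to\rho$ and $P_m(1,2)\to0$. Redirecting $j\le\tau_m/m$ particles from $1$ to $2$ increases $\log z$ by an amount of exact order $j/\tau_m$. It moves $x$, $f$ and $d$ by $O(j/\|T_m\|)=O(\e_m^2j/\tau_m)$. This gives (H3), and $\P(\cB)=0$ by Proposition~\ref{p_saddle}.
\end{proof}

\section{Orbits near a vertex of the simplex}\label{s_vertex}

It remains to exclude scenarios (4) and (5). By symmetry we may assume that the heavy edge is $12$. We keep $\beta=s(12)$ and $\sigma=\sigma(3)$, and now put
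\[
\omega=\frac{\theta(3)}{\theta(12)},\qquad\xi=\log\frac{\theta(13)}{\theta(23)},\qquad x=\tanh\frac\xi2,\qquad d=\frac{y(1)-y(2)}2,\qquad\Gamma=|d|(1-x^2).
\]
Then
\begin{equation}\label{ss}
s(13)=\sigma+\tfrac12(1-x)d,\qquad s(23)=\sigma-\tfrac12(1+x)d,\qquad y(3)=2\sigma-\beta-xd.
\end{equation}
Equations~\eqref{phi} and~\eqref{yhat} give the exact identities
\begin{gather}
\hat\omega=\omega\,\frac{1+\sigma}{1+\beta},\qquad\hat\xi=\xi+\log\frac{1+s(13)}{1+s(23)},\qquad\hat x=x+\frac{d(1-x^2)}{2(1+\sigma)},\label{v1}\\
\hat\sigma=\frac{\beta-(\rho+xd)\sigma-\frac12d^2(1-x^2)}{2(1+\sigma)}+\frac{\hat\beta+\hat x(d+\hat d)}2,\label{v2}
\end{gather}
the last one by inserting $\hat y(3)=(\beta+xd-\rho\sigma)/(1+\sigma)$ into $2\hat\sigma=\hat y(3)+\hat\beta+\hat x\hat d$. Further,
\[
\sigma(1)-\beta=\frac{\omega(1+x)}{2+\omega(1+x)}\big(s(13)-\beta\big),\qquad\sigma(2)-\beta=\frac{\omega(1-x)}{2+\omega(1-x)}\big(s(23)-\beta\big).
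\]
Substituting into~\eqref{yhat}, we get for small $\omega$
\begin{align}
\hat\beta&=\frac{(1-\rho)\beta}{1+\beta}+O\big(\omega(|\beta|+|\sigma|+\Gamma)\big),\label{v3}\\
\hat d&=-\frac d{1+\beta}+\frac{2-\rho}4\,\omega d(1-x^2)+O\big(\omega(|\beta|+|\sigma|)+\omega\Gamma(\omega+|d|)\big).\label{v4}
\end{align}
The remainders are analytic combinations of $\omega\beta,\omega\sigma,\omega d$ in~\eqref{v3}, and of $\omega\beta,\omega\sigma,\omega^2d,\omega d^2$ in~\eqref{v4}.

In both scenarios $\omega_n\to0$, $\beta_n\to0$ and $d_n=(-1)^n\rho H(1)+o(1)$. The orbit satisfies the recursions for $\log\omega,\xi,x,\sigma,\beta,d$ up to errors $\cE_n$. Since $y(3)\ge-\rho$, we have $2(1+\sigma)\ge2-\rho+\beta+xd$, and hence
\[
\frac{|\rho+x_nd_n|}{2(1+\sigma_n)}\le\rho+o(1).
\]
Let $\varphi_n=|\sigma_n|+C_1|\beta_n|$ with a large constant $C_1$. By~\eqref{v2}--\eqref{v4} there is $\lambda<1$ such that eventually
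\begin{equation}\label{fast}
\varphi_{n+1}\le\lambda\varphi_n+C(|d_n|+\omega_n)\Gamma_n+\cE_n.
\end{equation}

\begin{prop}\label{p_4}
Scenario \textup{(4)} has probability zero.
\end{prop}

\begin{proof}
Let $\cB$ be the event that scenario (4) occurs with heavy edge $12$. On $\cB$ we have $d_n\to0$. Put $\alpha=1/(2(2+\rho))$ and $\gamma_n=d_n^2(1-x_n^2)$.

\emph{Step 1: the approach to the limit.} By~\eqref{tv} and~\eqref{alt} at the vertices $1$ and $2$, the sequences $\beta_n$ and $d_n+d_{n+1}$ are absolutely summable. By~\eqref{v4}, \eqref{fast} and Lemma~\ref{l_slave}, $\varphi_n=o(d_n)+\cE_n$. Hence~\eqref{v4} gives
\begin{equation}\label{dd}
d_{n+1}^2=d_n^2\Big(1-\Big(\frac{2-\rho}2(1-x_n^2)+o(1)\Big)\omega_n+\cA_n\Big)+\cE_n.
\end{equation}
Expanding the logarithm in~\eqref{v1} by means of~\eqref{ss}, we also get
\begin{equation}\label{xx}
\big(\xi_{n+1}+\tfrac12d_{n+1}\big)-\big(\xi_n+\tfrac12d_n\big)=\big(\tfrac12x_n+o(1)\big)d_n^2+\cA_n.
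\end{equation}
In particular $\xi_{n+1}-\xi_n\to0$, and so $\gamma_{n+1}=(1+o(1))\gamma_n+\cE_n$. Equation~\eqref{v2} reads
\[
\sigma_{n+1}=-\big(\tfrac\rho2+o(1)\big)\sigma_n-\big(\tfrac14+o(1)\big)\gamma_n+\cA_n.
\]
As $\alpha(1+\frac\rho2)=\frac14$, Lemma~\ref{l_slave} applies to $|\sigma_n+\alpha\gamma_n|$ and $\gamma_n$. It gives $\sigma_n=-(\alpha+o(1))\gamma_n+\cA_n$, whence
\begin{equation}\label{om}
\log\frac{\omega_{n+1}}{\omega_n}=-(\alpha+o(1))\gamma_n+\cA_n.
\end{equation}
Since $\omega_n\to0$, we must have $\sum\gamma_n=\infty$.

We claim that $\xi_n\to0$. Otherwise there is $\delta>0$ with $|\xi_m|\ge2\delta$ for arbitrarily large $m$. For such an $m$, equation~\eqref{xx} gives by induction $|\xi_n|\ge\delta+c\sum_{k=m}^{n-1}d_k^2$ for all $n\ge m$. Then $\gamma_n\le4d_n^2\exp(-c\sum_{k=m}^{n-1}d_k^2)$ is summable, a contradiction.

Thus $x_n\to0$, and Lemma~\ref{l_ratio} applied to~\eqref{dd} and~\eqref{om} gives $\omega_n/d_n^2\to1/(4-\rho^2)$. As $\omega_{n+1}/\omega_n\to1$, it follows that $\varphi_n=o(d_n)$.

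\emph{Step 2: the normal form.} Put $g=\sigma-\beta$, $f=(\beta,g)$ and $\omega=e^wd^2$. Reading $R$ with $d$ in place of $\e$, equations~\eqref{v1}--\eqref{v4} become $\hat d=-d+R$ and
\begin{align*}
\hat\beta&=(1-\rho)\beta+R,&\log|\hat d|&=\log|d|-\beta-\tfrac{2-\rho}4e^wd^2(1-x^2)+R,\\
\hat g&=-\tfrac\rho2g-\tfrac14d^2(1-x^2)+R,&\hat w&=w+2\beta+g+\tfrac{2-\rho}2e^wd^2(1-x^2)+R,\\
\hat x&=x+\tfrac12d(1-x^2)+R.
\end{align*}
In the coordinates
\[
U_1=w+\frac{2\beta}\rho+\frac{2g}{2+\rho},\qquad U_2=x+\frac{d(1-x^2)}4,\qquad\e=de^{-\beta/\rho},
\]
we obtain~\eqref{nf} with $F_1(U)=(0,-\frac14(1-U_2^2))$ and
\[
F(U)=(1-U_2^2)\Big(\frac{2-\rho}2e^{U_1}-\alpha,\ \frac{U_2}4\Big),\qquad F_0(U)=\frac{2-\rho}4e^{U_1}(1-U_2^2).
\]
At $U^*=(-\log(4-\rho^2),0)$ we have $F=0$ and $F'=\mathrm{diag}(\alpha,\frac14)$. So~\eqref{saddle} holds, and Step 1 gives (H1).

\emph{Step 3: the noise.} For large $n$ we have $T_n(13)\asymp T_n(23)\asymp\tau_n\asymp\e_n^2\|T_n\|$ with deterministic constants. By~\eqref{rel}, the noise moves $\log\omega$, $x$ and $\sigma$ by $O(\eta_n)$, and it moves $d$ and $\beta$ by $O(\eta_n|\e_n|)$. This gives (H2).

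Condition~\eqref{kick} holds for $(u,v)=(1,3)$. Redirecting $j\le\tau_m/m$ particles from $1$ to $3$ increases $x$ by an amount of exact order $j/\tau_m$. It moves $\log\omega$ and $\sigma$ by $O(j/\tau_m)$, and $d$ and $\beta$ by $O(\e_m^2j/\tau_m)$. This gives (H3), and $\P(\cB)=0$ by Proposition~\ref{p_saddle}.
\end{proof}

In the last scenario the amplitude $d$ is not small. Instead of a normal form, we use the fact that the dynamics at the light vertex preserves an order.

\begin{prop}\label{p_5}
Scenario \textup{(5)} has probability zero.
\end{prop}

\begin{proof}
\emph{Step 1: $\xi_n$ is bounded.} In scenario (5) we have $|d_n|\to h=\rho\ell>0$, and the sign of $d_n$ eventually alternates. The increments of $\xi_n$ are bounded, and $\Gamma_n\le Ce^{-|\xi_n|}$. Iterating~\eqref{fast} $k$ times gives
\[
\varphi_n+\varphi_{n+1}\le C\lambda^k+C_ke^{-|\xi_n|}+o(1).
\]
So $\sigma_n$ and $\sigma_{n+1}$ are arbitrarily small when $n$ and $|\xi_n|$ are large enough. For $\sigma=0$ and $x=\pm1$, equations~\eqref{ss} and~\eqref{v1} give $\hat\xi-\xi=\mp\log(1\mp d)$. Since $-\log(1-h)-\log(1+h)\ge h^2$, continuity shows that $|\xi_{n+2}|\ge|\xi_n|+h^2/2$ whenever $n$ and $|\xi_n|$ are large enough.

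If $\xi_n$ were unbounded, $|\xi_n|$ would therefore grow linearly. Then $\varphi_n$ would be exponentially small by~\eqref{fast}, and $\omega_n$ would have a positive limit by~\eqref{v1}. This is a contradiction.

By the symmetry between the vertices $1$ and $2$, it now suffices to prove, for each $K\ge1$, that
\[
\cB=\cS\cap\big\{\Theta(12)=1,\ H(1)\ge K^{-1},\ \sup\nolimits_n|\xi_n|\le K\big\}
\]
has probability zero. Constants below depend only on $K$ and $\rho$.

\emph{Step 2: an expanding cone.} Use the coordinates $(\xi,t,\log\omega,d,\beta)$, where $t=-\mathrm{sgn}(d)\,y(3)$. For a small $\delta$, let $\cU$ be the region
\[
|\xi|\le K,\qquad r(3)\in[0,2],\qquad\frac\rho{2K}\le|d|\le\rho+\delta,\qquad|\beta|\le\delta,\qquad\omega\le\delta.
\]
It is convex for each sign of $d$, and $\Phi$ reverses this sign. With $Q=\rho+\beta+xd$, which is bounded away from zero on $\cU$, we have
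\[
\hat\xi=\xi+\log\frac{2+y(3)+\beta+d}{2+y(3)+\beta-d},\qquad\hat r(3)=\frac Q{1-\rho+\frac12(r(3)+Q)}.
\]
Thus $\hat\xi$ and $\hat t$ do not depend on $\omega$, we have $\partial\hat\xi/\partial\xi=1$, and
\[
\frac{\partial\hat\xi}{\partial t}=\frac{|d|}{2(1+s(13))(1+s(23))},\quad\ 
\frac{\partial\hat t}{\partial\xi}=\frac{|d|(1-x^2)(1-\rho+\frac12r(3))}{2(1+\sigma)^2},\quad\ 
\frac{\partial\hat t}{\partial t}=\frac Q{2(1+\sigma)^2}.
\]
Choose $\kappa\in(0,\frac12]$ such that these three derivatives are at least $2\kappa$ on $\cU$. For two states in $\cU$ with the same sign of $d$, put
\[
\psi=\min\{[\xi],[t]/\kappa\},\qquad S=[\xi]+[t],\qquad b=|[d]|+|[\beta]|,\qquad\cK=\psi-c\,|[\log\omega]|-b/c.
\]
Suppose that $\cK\ge0$. Then $[\xi],[t]\ge0$, $b\le cS$ and $|[\log\omega]|\le S/c$. Integrating along the segment between the states gives $[\hat\xi]\ge[\xi]+2\kappa[t]-Cb$ and $[\hat t]\ge2\kappa S-Cb$. Since $[\xi]+\kappa[t]\ge([\xi]-\psi)+(1+\kappa^2)\psi\ge\psi+\kappa^2[\xi]$, it follows that
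\[
\hat\psi\ge\psi+\kappa^2S-Cb.
\]
By~\eqref{v1}, $|[\log\hat\omega]|\le|[\log\omega]|+C(S+b)$. At $\omega=\beta=0$, the derivative of $(\hat d,\hat\beta)$ in $(d,\beta)$ has $\ell_1$-operator norm $\max\{1,|d|+1-\rho\}\le1+\delta$. Its derivatives in $\xi$, $t$ and $\log\omega$ are $O(\omega)$. Hence $\hat b\le b+C\delta(b+S+|[\log\omega]|)$. Combining the three bounds, and choosing first $c$ and then $\delta$ small, we get
\begin{equation}\label{expand}
\hat\cK\ge\cK+\big(\kappa^2-Cc-C\delta/c^2\big)S\ge\big(1+\tfrac12\kappa^2\big)\cK.
\end{equation}

\emph{Step 3: two orbits.} Suppose that $\P(\cB)>0$. Let $\cB_m$ be the part of $\cB$ on which, for all $n\ge m$, the state lies in $\cU$, the sign of $d_n$ is $(-1)^n$, and $\eta_n\le1$, $\omega_n\le\delta$. For even $m$ we have $r_m(1)\ge\rho+o(1)$, so~\eqref{kick} holds for $(u,v)=(1,3)$ with a suitable constant. Take the two orbits given by Lemma~\ref{l_twin} with a large $L$, and put $\vartheta=j/\tau_m$.

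Both light weights at times $m$ and $m+1$ are of order $\tau_m$, so $[\xi_{m+1}]\ge c_0\vartheta$ for a constant $c_0>0$. Since $d_{m+1}<0$, we have $t_{m+1}=y_{m+1}(3)$. The redirection adds $j$ to both $N=N_{m+1}(3)$ and $T=T_{m+1}(3)$, and $T-N\ge T_m(3)$. Therefore, decreasing $c_0$ if necessary,
\[
[t_{m+1}]=\frac{2j(T-N)}{T(T+j)}\ge c_0\vartheta.
\]
Also $|[\log\omega_{m+1}]|\le C\vartheta$ and $b_{m+1}\le C\delta\vartheta$. So $\cK_{m+1}\ge c_0\vartheta/2$, provided $c$ and then $\delta$ were chosen small enough.

By~\eqref{rel} and~\eqref{expand}, as long as $\cK_n\ge0$,
\[
\cK_{n+1}\ge\big(1+\tfrac12\kappa^2\big)\cK_n-\frac Cc(\eta_n+\bar\eta_n).
\]
If $L$ is large, \eqref{sep} and induction give $\cK_n\ge c_0\vartheta/4$ for all $n>m$. Since $\eta_n+\bar\eta_n\to0$, the same inequality then forces $\cK_n\to\infty$. This contradicts $\cK_n\le[\xi_n]\le2K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_conj}]
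The three scenarios are excluded by Propositions~\ref{p_2}, \ref{p_4} and~\ref{p_5}. Of the remaining two, $\pi_n$ converges in scenario (1) and does not converge in scenario (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{CD} D.~Coppersmith and P.~Diaconis. Random walks with reinforcement. Unpublished manuscript, 1987.

\bibitem{GMR} N.~Gantert, F.~Michel and G.~H. de Paula Reis. Interacting edge-reinforced random walks. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 21:1041--1072, 2024.

\bibitem{Gia} G.~Giambartolomei. \emph{The edge-reinforced branching random walk on the triangle and generalised balls and bins with positive feedback}. PhD thesis, UCL, 2023.

\bibitem{GS} G.~Giambartolomei and N.~Sidorova. Edge-reinforced branching random walk on a triangle. arXiv:2509.17777, 2025.

\bibitem{HT} J.~M. Hendrickx and J.~N. Tsitsiklis. Convergence of type-symmetric and cut-balanced consensus seeking systems (extended version). arXiv:1102.2361, 2011.

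\bibitem{Kru} S.~N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.}, 10(2):217--243, 1970.

\bibitem{Lim} V.~Limic. Attracting edge property for a class of reinforced random walks. \emph{Ann. Probab.}, 31(3):1615--1654, 2003.

\bibitem{LT} V.~Limic and P.~Tarr\`es. Attracting edge and strongly edge reinforced walks. \emph{Ann. Probab.}, 35(5):1783--1806, 2007.

\bibitem{Pem90} R.~Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.}, 18(2):698--712, 1990.

\bibitem{Pem07} R.~Pemantle. A survey of random processes with reinforcement. \emph{Probab. Surveys}, 4:1--79, 2007.

\bibitem{Sch} B.~Schapira. Vertex reinforced branching random walks and generalized time-dependent P\'olya urns. arXiv:2607.16707, 2026.

\bibitem{Sid} N.~Sidorova. Time-dependent balls and bins model with positive feedback. arXiv:1809.02221, 2018.

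\bibitem{Wil} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
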